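\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathcal]{euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def \PP{{\mathbb P}}
\def \Z{{\mathbb Z}}
\def \R{{\mathbb R}}
\def \Hy{{\mathbb H}}
\def \K{{\mathcal K}}
\def \EG{{\underline{E}G}}
\def \Qh{{\widehat{Q}}}
\def \Ph{{\widehat{P}}}

\begin{document}

\title[Twisted K-theory and Kac-Moody groups]{Twisted equivariant K-theory, highest weights and completion for all Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the additive Freed-Hopkins-Teleman isomorphism from loop groups to the Kac-Moody group $G$ of an arbitrary generalized Cartan matrix. For a class of proper $G$-spaces which contains the building, twisted equivariant $K$-theory is identified integrally with the non-equivariant twisted $K$-theory of a space of weights. We deduce a formula for the dominant $K$-theory of the universal proper $G$-space, which was known in compact and extended compact type. We also prove a completion theorem, which describes the $p$-adic $K$-theory of $BG$ at every prime.
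\end{abstract}

\maketitle

\section{Introduction}

Freed, Hopkins and Teleman \cite{FHT1,FHT3} identified the group of positive energy representations of a loop group with a twisted equivariant $K$-group. This $K$-group belongs to a proper action, the action of the loop group on its building, so one can ask for such a theorem for any Kac-Moody group. Cantarero defined twisted $K$-theory for groupoid actions and proved a completion theorem for it when there are enough finite-dimensional vector bundles \cite{C}. He pointed out that Kac-Moody groups do not have enough of them, and proposed to twist the dominant $K$-theory of Kitchloo instead \cite[Example 5.5]{C}.

Kitchloo \cite{K1} computed the dominant $K$-theory of the building for groups of compact type, where every proper principal submatrix of the Cartan matrix has finite type, and found the highest weight representations in it. He also treated extended compact type, which includes $E_{10}$. To our knowledge the general case has remained open. Here we solve it, with no assumption on the Cartan matrix.

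Let $G$ be the unitary form of a Kac-Moody group, with maximal torus $T$, weight lattice $\Lambda$, Weyl group $W$ and simple coroots $h_i$, $i\in I$. A subset $J\subseteq I$ is spherical if the subgroup $W_J$ is finite, and then it determines a compact Lie subgroup $G_J$. We consider the proper $G$-spaces $X(Q)$ which have a strict fundamental domain $Q$ whose points have isotropy groups of the form $G_{J(q)}$. Our $K$-groups are $\Z/2$-graded and have supports which are compact modulo $G$.

\begin{defn}
A $G$-projective bundle $P$ on $X(Q)$ is saturated if, whenever $\lambda$ is a weight of a fibre $P_q$, the irreducible projective representation of $G_{J(q)}$ with extremal weight $\lambda$ occurs in $P_q$ infinitely often. The space of weights $\Qh$ of $P$ consists of the pairs formed by a point $q\in Q$ and a $W_{J(q)}$-orbit of weights of $P_q$.
\end{defn}

The stable projective bundles of \cite{AS2,C} are saturated, and so are the bundles modelled on the dominant Hilbert space of \cite{K1}. In both cases the group action can be eliminated:

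\begin{thm}\label{A}
A saturated $G$-projective bundle $P$ on $X(Q)$ determines a projective bundle $\Ph$ on $\Qh$ and an isomorphism
\[ {}^PK_G^*(X(Q))\cong {}^{\Ph}K_c^*(\Qh). \]
If $P$ comes from a $G$-Hilbert bundle, the twisting $\Ph$ is trivial.
\end{thm}

Let $D$ be the set of weights in the Tits cone and $D^\circ$ the set of weights in its interior. For a loop group, $D^\circ$ consists of the weights of positive level. We write ${}^DK_G^*$ and ${}^{D^\circ}K_G^*$ for the theories defined by saturated Hilbert bundles with these weights. Let $C$ be the set of points of $[0,\infty)^I$ whose vanishing coordinates form a spherical set. The space $X(C)$ is the part of the cone on the Tits building where the isotropy is compact. Finally, let $R(G)$ be the free abelian group on the integrable highest weight modules $L(\mu)$. The theorem of Freed, Hopkins and Teleman takes the following form.

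\begin{thm}\label{B}
For every Kac-Moody group $G$, with $r=|I|$, we have
\[ {}^{D^\circ}K_G^{r}(X(C))\cong R(G),\qquad {}^{D^\circ}K_G^{r+1}(X(C))=0. \]
The module $L(\mu)$ corresponds to the unique class whose character is the numerator of the Weyl-Kac formula for $L(\mu)$.
\end{thm}

The usual model of the universal proper $G$-space $\EG$ is cocompact, and its dominant $K$-theory has a richer structure. For $J\subseteq I$, let $\Delta_J$ be the simplicial complex whose simplices are the nonempty spherical subsets of $J$. We use the convention $\widetilde K^{*-1}(\emptyset)=K^*(pt)$.

\begin{thm}\label{Cc}
For every Kac-Moody group $G$, we have
\[ {}^DK_G^*(\EG)\cong\bigoplus_{\mu\in D}\widetilde K^{*-1}(\Delta_{I(\mu)}),\qquad I(\mu)=\{i\in I\mid \mu(h_i)>0\}. \]
\end{thm}

In the cases treated in \cite{K1}, each nonempty $\Delta_J$ is contractible or a sphere. In general every finite homotopy type occurs, so dominant $K$-theory can have arbitrary finite torsion subgroups as summands, in either degree.

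The augmentation ideal of $K_G^0(\EG)$ can be zero (Example \ref{ranktwo}), so a completion theorem for $G$ needs a different formulation from those of \cite{AS1,C,LO}. We complete the weight lattice. Let $\Sigma$ be the Davis complex of $W$. For the untwisted theory with all weights, Theorem \ref{A} gives $K_G^*(\EG)\cong K_c^*((\Sigma\times\Lambda)/W)$.

\begin{thm}\label{Dd}
Let $p$ be a prime, and suppose that the simple roots are part of a basis of $\Lambda$. Then
\[ K^*(BG;\Z_p)\cong\varprojlim_n\ {}^{\sigma_n}K^*\big((\Sigma\times\Lambda/p^n\Lambda)/W\big)\otimes\Z_p, \]
where the twisting $\sigma_n$ is trivial for odd $p$ and has order at most two for $p=2$.
\end{thm}

The spaces on the right are finite complexes, made of quotients of $\Sigma$ by congruence subgroups of $W$. Every Cartan matrix has a realization satisfying the hypothesis, and Theorem \ref{completion} removes the hypothesis by allowing finite isotropy groups on the right. Results on the cohomology of $BG$ at almost all primes can be found in \cite{K2}. Theorem \ref{Dd} includes the torsion primes of $W$.

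Reduction to the maximal torus is the method of \cite{FHT1,FHT3}, where a covering space of weights is introduced. For compact groups acting with isotropy of maximal rank it is developed in \cite{AG,ACG} by means of spectral sequences, and chain complexes of Weyl group modules are used in \cite{K1,M}. In our generality the spectral sequence need not degenerate, and we need a map of cohomology theories. The obstacle is that the stabilizer of a weight acts nontrivially on its weight space, so that conjugate weight spaces are identified in many ways. We make a coherent choice by using the elements of $W$ which preserve the positive roots of the stabilizer. These elements are familiar in representation theory, for instance as the minimal elements of the blocks in \cite{LY}. The splitting in Theorem \ref{Cc} is modelled on the computation of $H_c^*(\Sigma)$ by Davis \cite{D1} and on the bases of $\Z[W]$ used in \cite{DDJO}.

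\section{Kac-Moody groups and proper actions}

\noindent We fix a generalized Cartan matrix $(a_{ij})$ indexed by a set $I$ with $r$ elements. We also fix a lattice $\Lambda$, linearly independent elements $\alpha_i\in\Lambda$, and elements $h_i$ which are part of a basis of the dual lattice, with $\alpha_j(h_i)=a_{ij}$. The Weyl group $W$ is generated by the reflections $s_i\lambda=\lambda-\lambda(h_i)\alpha_i$. Choose $\rho\in\Lambda$ with $\rho(h_i)=1$ for all $i$. We write $\nu\geq\mu$ if $\nu-\mu$ is a sum of simple roots, and $\Lambda_+$ for the set of dominant weights.

Let $G$ be the unitary form of the corresponding minimal Kac-Moody group, and let $T$ be its torus, which has character group $\Lambda$. We need the following standard facts, see \cite{KP,Ku} and \cite[Proposition 3.12]{Ka}.

\begin{itemize}
\item Each spherical $J$ gives a compact connected Lie subgroup $G_J$, with maximal torus $T$, Weyl group $W_J$ and a root system $\Phi_J$ with simple roots $\alpha_j$, $j\in J$. We have $G_\emptyset=T$, and $G_{J'}\subseteq G_J$ for $J'\subseteq J$.

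\item The $s_i$ have lifts $n_i\in G_{\{i\}}$ which satisfy the braid relations. Reduced words then define lifts $n(w)$, and $n(ww')=n(w)n(w')$ when the lengths add. The group $\widetilde W$ generated by the $n_i$ is an extension of $W$ by the elementary abelian $2$-group $\widetilde W\cap T$.

\item If $S\subseteq I$ and $\lambda(h_i)\geq0$ for all $i\in S$, then $w\lambda\leq\lambda$ for all $w\in W_S$.

\item The set $D=W\Lambda_+$ is the set of lattice points of a convex cone, the Tits cone. The set $D^\circ$ of lattice points in its interior consists of the elements of $D$ with finite stabilizer.
\end{itemize}

The next definition follows the terminology of \cite{D2}.

\begin{defn}
A mirrored complex is a countable, locally finite, finite-dimensional simplicial complex $Q$ with subcomplexes $Q_i$, $i\in I$, such that the type $J(q)=\{i\mid q\in Q_i\}$ of every point is spherical. We set
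\[ X(Q)=(G\times Q)/\!\sim,\qquad Y(Q)=(W\times Q)/\!\sim, \]
where $(g,q)\sim(gk,q)$ for $k\in G_{J(q)}$, and $(u,q)\sim(uw,q)$ for $w\in W_{J(q)}$.
\end{defn}

The type is constant on open simplices and grows when we pass to a face. The space $X(Q)$ is a proper $G$-CW-complex, and $Y(Q)$ is the union of the translates of $Q$ in $X(Q)$ by the group $N=T\widetilde W$.

For a $W$-set $M$, let $Q[M]$ be the quotient of $Q\times M$ by the relations $(q,\lambda)\sim(q,w\lambda)$, $w\in W_{J(q)}$. If $W_\lambda$ denotes the stabilizer of $\lambda$, then
\[ Q[M]=(Y(Q)\times M)/W=\coprod_{[\lambda]\in M/W}Y(Q)/W_\lambda. \]

\begin{example}\label{building}
Let $B$ be the geometric realization of the poset of spherical subsets, including $\emptyset$, and let $B_i$ be spanned by those which contain $i$. Then $X(B)$ is the topological Tits building of finite type. It is contractible and is a model for $\EG$ \cite{BK,K1}. The space $Y(B)$ is the Davis complex $\Sigma$.
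\end{example}

\begin{example}\label{cone}
Let $C$ be the set of $t\in[0,\infty)^I$ such that $\{i\mid t_i=0\}$ is spherical, and let $C_i$ be given by $t_i=0$. Since $C$ is open in the orthant, it can be triangulated as a mirrored complex. Identify $\R^I$ with the dual of the span of the roots. Then $Y(C)$ is the interior $U$ of the Tits cone in $\R^I$ \cite{V}, which is an open convex set. If $G$ is compact, $X(C)$ is the adjoint representation of its commutator subgroup.
\end{example}

\section{Twisted dominant $K$-theory}

An equivariant bundle on $X(Q)$ is determined by its restriction to $Q$, and we describe it in those terms. A projective representation of $G_J$ is a unitary representation $H$, on a separable Hilbert space, of a central extension of $G_J$ by the circle of scalars. The extension is a compact connected Lie group with roots $\Phi_J$, and the preimage of $T$ is a maximal torus. Weights and weight spaces $H_\lambda$ refer to this torus. The spaces $\PP(H_\lambda)$ are the components of $\PP(H)^T$.

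\begin{defn}
A $G$-projective bundle on $X(Q)$ is a projective Hilbert bundle $P\to Q$ with an action of $G_{J(q)}$ on each fibre $P_q$, which is locally trivial in the following sense. Each $q$ has a neighbourhood $O$, on which $J(q')\subseteq J(q)$, and a chart $P_{|O}\cong O\times\PP(H)$, where $H$ is a projective representation of $G_{J(q)}$ and the chart is $G_{J(q')}$-equivariant over each $q'\in O$. We define $G$-Hilbert bundles in the same way.
\end{defn}

Structure groups carry the compact-open topology, as in \cite{AS2}. Let $\K(P)$ be the associated bundle of compact operators on $Q$.

\begin{defn}
Let $P$ be saturated. Let $A(P)$ be the $C^*$-algebra of continuous sections $a$ of $\K(P)$ which vanish at infinity and such that $a(q)$ commutes with $G_{J(q)}$ for all $q$. We define
\[ {}^PK_G^n(X(Q))=K_n(A(P)),\qquad n\in\Z/2. \]
\end{defn}

In the same way, the compactly supported twisted $K$-theory of a locally compact space is the $K$-theory of the algebra of sections, vanishing at infinity, of a bundle of compact operators.

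\begin{lemma}\label{cells}
Let $P^k$ be the restriction of $P$ to the $k$-skeleton of $Q$. There is an exact sequence
\[ 0\longrightarrow\bigoplus_e C_0(e)\otimes\K(H_e)^{G_{J(e)}}\longrightarrow A(P^k)\longrightarrow A(P^{k-1})\longrightarrow0, \]
where $e$ runs over the open $k$-simplices and $\PP(H_e)$ is the fibre over $e$.
\end{lemma}

\begin{proof}
An invariant operator at $q$ extends as a constant in a chart around $q$, and the extension is invariant because the nearby groups are smaller. A partition of unity then shows that the restriction map has dense image. It is a homomorphism of $C^*$-algebras, so it is onto. Over $e$ the type is constant, and $P$ is a locally trivial bundle of projective $G_{J(e)}$-spaces on a contractible base. It is therefore trivial, which identifies the kernel.
\end{proof}

The algebra $\K(H)^{G_J}$ is a direct sum of algebras of compact operators, one for each irreducible representation $V$ occurring in $H$. Its group $K_1$ vanishes. Its group $K_0$ is free on the classes of these $V$, each represented by the projection onto one copy of $V$.

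The next proposition serves only to compare our definition with the earlier ones. All sections are allowed in it, and not only the extendable sections of \cite{C}.

\begin{prop}\label{fred}
If $Q$ is finite and $P$ is saturated, ${}^PK_G^0(X(Q))$ is the group of homotopy classes of equivariant sections of the Fredholm bundle of $P$.
\end{prop}

\begin{proof}
An equivariant Fredholm section is a multiplier of $A(P)$ which is invertible modulo $A(P)$, so it has an index in $K_0(A(P))$. The same construction for pairs and for products with discs gives a map of the long exact sequences of the skeleta. Over a point it is the Atiyah-J\"anich isomorphism, applied to each isotypic component, since all nonzero multiplicities are infinite. The five lemma finishes the proof.
\end{proof}

\begin{defn}
A nonempty $W$-invariant set $\Omega\subseteq\Lambda$ is saturated if, for every spherical $J$, it contains all weights of each irreducible representation of $G_J$ with an extremal weight in $\Omega$.
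\end{defn}

The weights of such a representation lie in the convex hull of its extremal weights. Hence $\Lambda$, $D$ and $D^\circ$ are saturated.

\begin{lemma}\label{exist}
Let $\Omega$ be saturated, and let $H_J$ be the sum of countably many copies of each irreducible representation of $G_J$ with weights in $\Omega$. There is a $G$-Hilbert bundle $E_\Omega$ on $X(Q)$ with fibres $H_{J(q)}$, and it is unique up to isomorphism.
\end{lemma}

\begin{proof}
Let $J'\subseteq J$. An extremal vector of weight $\lambda$ in an irreducible representation of $G_J$ generates the irreducible representation of $G_{J'}$ with extremal weight $\lambda$. Therefore $H_J$ restricts to a copy of $H_{J'}$. The group of unitary automorphisms of the representation $H_J$ is a product of unitary groups of infinite-dimensional Hilbert spaces, so it is contractible \cite{DD}.

Suppose the bundle is defined on the $(k-1)$-skeleton, and let $e$ be a $k$-simplex of type $J$. On $\partial e$ we have a bundle of $G_J$-representations with fibre $H_J$, which is trivial by the above. We use a trivialization to attach $\bar e\times H_J$. Near the $(k-1)$-skeleton the result is the pullback of the old bundle under radial retraction, so charts pull back to charts. Isomorphisms extend over $\bar e$ by the same contractibility.
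\end{proof}

We write ${}^\Omega K_G^*$ for the theory defined by $\PP(E_\Omega)$.

\begin{example}
The theory $K_G^*={}^\Lambda K_G^*$ is the untwisted $K$-theory of the action groupoid, as in \cite{FHT1}.

Suppose the Cartan matrix is symmetrizable. Then the modules $L(\mu)$ are unitary \cite[Theorem 11.7]{Ka}, and dominant $K$-theory is represented by the Fredholm operators on the sum of countably many copies of all of them \cite{K1}. The weights of this sum lie in $D$, and every element of $D$ is an extremal weight of a summand. So the product bundle with this fibre is $E_D$. By the comparison in Proposition \ref{fred}, ${}^DK_G^*(X(Q))$ is dominant $K$-theory when $Q$ is finite. Lemma \ref{exist} extends the definition to all Cartan matrices.

If $Z\subseteq T$ is a closed central subgroup, the weights in a saturated set with a given restriction to $Z$ form a saturated set $\Omega$, if there are any. Then $\PP(E_\Omega)$ is a twisting for the action of $G/Z$. The levels of a loop group arise in this way.
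\end{example}

\section{The space of weights}

\begin{defn}
Let $J$ be spherical and let $\lambda$ be an element of a $W_J$-set. Let $\Phi_{J,\lambda}$ be the set of roots $\alpha\in\Phi_J$ with $s_\alpha\lambda=\lambda$, and $\Phi_{J,\lambda}^+$ the set of positive ones. An element $w\in W_J$ is admissible for $\lambda$ if $w\Phi^+_{J,\lambda}\subseteq\Phi_J^+$.
\end{defn}

\begin{lemma}\label{adm}
Admissible elements have the following properties.
\begin{enumerate}
\item If $w$ is admissible for $\lambda$, then $w^{-1}$ is admissible for $w\lambda$. If also $w'$ is admissible for $w\lambda$, then $w'w$ is admissible for $\lambda$.
\item If $J'\subseteq J$, an element of $W_{J'}$ is admissible with respect to $J'$ if and only if it is admissible with respect to $J$.
\item If a product of reflections fixing $\lambda$ is admissible for $\lambda$, it is the identity.
\item For each $\lambda'\in W_J\lambda$ there is an admissible $w$ with $w\lambda=\lambda'$. It is unique if the stabilizer of $\lambda$ in $W_J$ is generated by reflections.
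\end{enumerate}
\end{lemma}

\begin{proof}
We always have $w\Phi_{J,\lambda}=\Phi_{J,w\lambda}$. So $w$ is admissible exactly when $w\Phi^+_{J,\lambda}=\Phi^+_{J,w\lambda}$, and this gives (1). Part (2) holds because $W_{J'}$ permutes $\Phi_J^+\setminus\Phi_{J'}$.

The set $\Phi_{J,\lambda}$ is a root system, and its Weyl group is generated by the reflections fixing $\lambda$. This group acts simply transitively on the positive systems, which gives (3). If $w\lambda=\lambda'$, then $w\Phi^+_{J,\lambda}$ is a positive system in $\Phi_{J,\lambda'}$, and a product of reflections fixing $\lambda'$ moves it to $\Phi^+_{J,\lambda'}$. This proves existence in (4). Uniqueness follows from (1) and (3).
\end{proof}

Let $H$ be a projective representation of $G_J$. The stabilizer of a vector in a finite real reflection group is generated by reflections \cite[V, \S3.3]{Bo}. So for any two weights $\lambda,\lambda'$ of $H$ in the same orbit there is a unique admissible $w$ with $w\lambda=\lambda'$. A lift of $w$ to the normalizer of $T$ gives an isomorphism
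\[ t_{\lambda',\lambda}:\PP(H_\lambda)\longrightarrow\PP(H_{\lambda'}). \]
It does not depend on the lift, since $T$ acts trivially on these spaces. By Lemma \ref{adm}, we have $t_{\lambda'',\lambda'}t_{\lambda',\lambda}=t_{\lambda'',\lambda}$. Moreover, if $\lambda$ and $\lambda'$ are conjugate under $W_{J'}$ with $J'\subseteq J$, the groups $G_{J'}$ and $G_J$ give the same map $t_{\lambda',\lambda}$.

\begin{defn}
Let $P$ be a $G$-projective bundle on $X(Q)$. The weights of the fibres form a covering space $\widetilde Q\to Q$, and the weight spaces form a projective bundle on $\widetilde Q$. The space of weights $\Qh$ is the quotient of $\widetilde Q$ by the relations $(q,\lambda)\sim(q,w\lambda)$, $w\in W_{J(q)}$. The bundle $\Ph\to\Qh$ is obtained by identifying the fibres over equivalent points by the maps $t_{\lambda',\lambda}$.
\end{defn}

The space $\Qh$ is a locally finite complex. Its cells over a simplex of type $J$ are indexed by the $W_J$-orbits of weights. To see that $\Ph$ is locally trivial, take a chart $O\times\PP(H)$ around a point $q$ of type $J$. The image of $O\times W_J\lambda$ is an open neighbourhood of $[q,\lambda]$. On the sheet $O\times\{\lambda'\}$ we identify the fibre with $\PP(H_\lambda)$ by $t_{\lambda,\lambda'}$. Over $q'\in O$, the sheets are glued using $G_{J(q')}$, and the two properties above say that these identifications agree.

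We can now prove the first part of Theorem \ref{A}.

\begin{thm}\label{main}
If $P$ is saturated, restriction of operators to weight spaces induces an isomorphism
\[ {}^PK_G^*(X(Q))\longrightarrow{}^{\Ph}K_c^*(\Qh). \]
\end{thm}

\begin{proof}
Let $a\in A(P)$. The operator $a(q)$ commutes with $T$, so it is the sum of its blocks $a(q)_\lambda$ on the weight spaces. These form a continuous section over $\widetilde Q$. The section vanishes at infinity, because $a$ is norm continuous, has compact values and vanishes at infinity on $Q$. Since $a(q)$ commutes with $G_{J(q)}$, the map $t_{\lambda',\lambda}$ carries $a(q)_\lambda$ to $a(q)_{\lambda'}$. Thus we have a $*$-homomorphism
\[ A(P)\longrightarrow C_0(\Qh,\K(\Ph)). \]

It is compatible with restriction to the skeleta of $Q$. By Lemma \ref{cells} and the five lemma, it is enough to consider the ideal of an open simplex $e$ of type $J$. There the map is the tensor product of $C_0(e)$ with
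\[ \K(H)^{G_J}\longrightarrow\bigoplus_\nu\K(H_\nu), \]
where $\nu$ runs over the $J$-dominant weights of $H$. Both sides have trivial $K_1$.

Since $P$ is saturated, $K_0$ of the source is free on the irreducible representations $V(\lambda)$ whose highest weight $\lambda$ runs over this same set of weights. The image of $V(\lambda)$ has coordinates $\dim V(\lambda)_\nu$. This number is $1$ for $\nu=\lambda$, and it is $0$ unless $\lambda-\nu$ is a sum of positive roots of $G_J$. Only finitely many $J$-dominant weights lie below a given one in this order. Therefore the matrix is invertible over $\Z$.
\end{proof}

The lifts of the elements of $W$ do not form a group, so one might expect $\Ph$ to be nontrivial even when $P$ is not twisted. This does not happen.

\begin{prop}\label{linear}
If $P=\PP(E)$ for a $G$-Hilbert bundle $E$, then $\Ph$ is the projectivization of a Hilbert bundle on $\Qh$.
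\end{prop}

\begin{proof}
The weights now lie in $\Lambda$. For $J$ spherical, let $\lambda^J$ be the $J$-dominant weight in $W_J\lambda$, and let $u_J(\lambda)$ be the shortest element of $W_J$ which takes $\lambda^J$ to $\lambda$. It is the unique minimal representative of a coset of a standard parabolic subgroup. So it is admissible for $\lambda^J$, and its length is the number of roots in $\Phi_J^+$ whose coroot is negative on $\lambda$.

Let $J'\subseteq J$. Since $W_{J'}$ permutes $\Phi_J^+\setminus\Phi_{J'}$, this count gives
\[ \ell(u_J(\lambda))=\ell(u_{J'}(\lambda))+\ell(u_J(\lambda^{J'})). \]
The product $u_{J'}(\lambda)u_J(\lambda^{J'})$ takes $\lambda^J$ to $\lambda$, so it equals $u_J(\lambda)$ by minimality. As the lengths add,
\begin{equation}\label{tits}
n(u_J(\lambda))=n(u_{J'}(\lambda))\,n(u_J(\lambda^{J'})).
\end{equation}

For $\lambda'\in W_J\lambda$, the element $n(u_J(\lambda'))\,n(u_J(\lambda))^{-1}$ of $G_J$ gives a unitary map $H_\lambda\to H_{\lambda'}$ which lifts $t_{\lambda',\lambda}$. These maps compose correctly. By \eqref{tits}, they are the same for $J'$ and for $J$ when $\lambda'\in W_{J'}\lambda$. Hence the construction of $\Ph$ can be carried out with the weight spaces themselves.
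\end{proof}

This completes the proof of Theorem \ref{A}. The space of weights of $E_\Omega$ is $Q[\Omega]$, so we obtain:

\begin{cor}\label{orbits}
For every saturated set $\Omega$ and every mirrored complex $Q$,
\[ {}^\Omega K_G^*(X(Q))\cong K_c^*(Q[\Omega])=\bigoplus_{[\lambda]\in\Omega/W}K_c^*(Y(Q)/W_\lambda). \]
In particular, $K_G^*(\EG)\cong\bigoplus_{[\lambda]\in\Lambda/W}K_c^*(\Sigma/W_\lambda)$.
\end{cor}

\section{Highest weight representations}

\noindent For weights in the Tits cone the summands above split further. Given $\mu\in D$, set
\[ I(\mu)=\{i\mid\mu(h_i)>0\},\qquad S(\mu)=I\setminus I(\mu),\qquad O_\mu=Q\setminus\bigcup_{i\in I(\mu)}Q_i. \]

\begin{lemma}\label{finite}
For $\mu\in D$, the set $\{\nu\in W\mu\mid\nu\geq\mu\}$ is finite and contains $W_{S(\mu)}\mu$. If $\mu\in D^\circ$, then $S(\mu)$ is spherical.
\end{lemma}

\begin{proof}
Let $\lambda$ be the dominant weight in $W\mu$. Every $\nu\in W\mu$ satisfies $\nu\leq\lambda$, and there are finitely many weights between $\mu$ and $\lambda$ because the simple roots are linearly independent. Since $-\mu$ is dominant for $S(\mu)$, we have $w\mu\geq\mu$ for $w\in W_{S(\mu)}$. If $\mu\in D^\circ$, both its orbit and its stabilizer under $W_{S(\mu)}$ are finite, so this group is finite.
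\end{proof}

\begin{thm}\label{split}
Let $\Omega\subseteq D$ be saturated and let $Q$ be a mirrored complex. Then
\[ {}^\Omega K_G^*(X(Q))\cong\bigoplus_{\mu\in\Omega}K_c^*(O_\mu). \]
\end{thm}

\begin{proof}
All points of $O_\mu$ have type contained in $S(\mu)$. Hence the open set $O_\mu\times W_{S(\mu)}\mu$ of $Q\times\Omega$ is a union of equivalence classes, and its image in $Q[\Omega]$ is open. By Lemma \ref{finite}, the projection from this image to $O_\mu$ is proper. Pullback followed by extension by zero defines a $*$-homomorphism $C_0(O_\mu)\to C_0(Q[\Omega])$. Adding the induced maps, we get
\[ \theta:\bigoplus_{\mu\in\Omega}K_c^*(O_\mu)\longrightarrow K_c^*(Q[\Omega]). \]
By Corollary \ref{orbits}, it suffices to show that $\theta$ is an isomorphism. It is compatible with the exact sequences of the skeleta of $Q$, so we may check this over an open simplex $e$ of type $J$.

We have $e\subseteq O_\mu$ if $\mu(h_j)\leq0$ for all $j\in J$, and otherwise $e$ does not meet $O_\mu$. Each $W_J$-orbit in $\Omega$ contains exactly one $\mu$ of the first kind. So over $e$ the source and the target are both $K_c^*(e)\otimes\Z[\Omega/W_J]$. The map $\theta$ sends the generator of $\mu$ to the sum of the $W_J$-orbits contained in $W_{S(\mu)}\mu$. By Lemma \ref{finite}, this is the generator of $\mu$ plus generators of weights $\nu\in W\mu$ with $\nu>\mu$, and there are only finitely many such $\nu$. Thus $\theta-1$ is locally nilpotent and $\theta$ is invertible.
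\end{proof}

\begin{proof}[Proof of Theorem \ref{Cc}]
Take $\Omega=D$ and the complex $B$ of Example \ref{building}. The summand of $\mu$ is the $K$-theory of $B$ relative to the union of the $B_i$, $i\in I(\mu)$. The complex $B$ is a cone. The intersection of the $B_i$, $i\in J$, is a cone when $J$ is spherical and is empty otherwise. By the nerve lemma the union has the homotopy type of $\Delta_{I(\mu)}$, so the summand is $\widetilde K^{*-1}(\Delta_{I(\mu)})$.
\end{proof}

We turn to the complex $C$ of Example \ref{cone} and the bundle $E=E_{D^\circ}$. Orient $U=Y(C)\subseteq\R^I$, so that $K_c^r(U)=\Z$. The bundle $E$ and any section $a\in A(\PP(E))$ extend $N$-equivariantly from $C$ to $U$. Let $E_\nu\to U$ be the subbundle of weight $\nu\in D^\circ$. The block of $a$ on $E_\nu$ at the point $[w,q]$ has the same norm as $a(q)_{w^{-1}\nu}$. Since $W_\nu$ is finite, this block vanishes at infinity on $U$. So we have a homomorphism $A(\PP(E))\to C_0(U,\K(E_\nu))$, which induces a map
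\[ \chi_\nu:{}^{D^\circ}K_G^r(X(C))\longrightarrow K_c^r(U)=\Z. \]

\begin{defn}
The character of $x\in{}^{D^\circ}K_G^r(X(C))$ is the formal sum $\chi(x)=\sum_\nu\chi_\nu(x)e^\nu$.
\end{defn}

For $\mu\in\Lambda_+$, let $L(\mu)$ be the maximal integrable module of highest weight $\mu$. It is irreducible if the Cartan matrix is symmetrizable. The Weyl-Kac formula, proved for arbitrary Cartan matrices by Kumar and Mathieu \cite[Chapter VIII]{Ku}, says that
\[ \delta\cdot\operatorname{ch}L(\mu)=\sum_{w\in W}(-1)^{\ell(w)}e^{w(\mu+\rho)},\qquad\text{where }\delta=\sum_{w\in W}(-1)^{\ell(w)}e^{w\rho}. \]
The following is the precise form of Theorem \ref{B}.

\begin{thm}\label{fht}
The group ${}^{D^\circ}K_G^{r+1}(X(C))$ vanishes, the character $\chi$ is injective, and there is a unique isomorphism
\[ \Psi:R(G)\longrightarrow{}^{D^\circ}K_G^r(X(C)) \]
such that $\chi(\Psi(L))=\delta\cdot\operatorname{ch}L$ for all $L$.
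\end{thm}

\begin{proof}
For $\lambda\in D^\circ$ the set $S(\lambda)$ is spherical, so
\[ O_\lambda=(0,\infty)^{I(\lambda)}\times[0,\infty)^{S(\lambda)}. \]
Its compactly supported $K$-theory vanishes unless $S(\lambda)=\emptyset$, that is, unless $\lambda\in\rho+\Lambda_+$. In that case it is $\Z$ in degree $r$. By Theorem \ref{split}, the group in degree $r+1$ is zero and the group in degree $r$ has a basis $x_\lambda$, $\lambda\in\rho+\Lambda_+$.

By the construction of $\theta$, the class $x_\lambda$ comes from the ideal of sections over the open orthant. It is the product of the Bott class of the orthant with the projection onto a line of weight $\lambda$. Its extension to $U$ has weight $w\lambda$ on the translate of the orthant by $w$, and $w$ multiplies the orientation by $(-1)^{\ell(w)}$. Therefore
\[ \chi(x_\lambda)=\sum_{w\in W}(-1)^{\ell(w)}e^{w\lambda}. \]
These sums are nonzero and have disjoint supports, so $\chi$ is injective. By the Weyl-Kac formula, the required map is $\Psi(L(\mu))=x_{\mu+\rho}$.
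\end{proof}

In \cite{FHT3,K1} the classes of representations are constructed from families of Dirac operators. Here they are specified by their characters, and we do not construct such families.

\section{The completion theorem}

\noindent In this section $p$ is a prime and $Q$ is a finite mirrored complex. We write $X_{hG}$ for the Borel construction and $K^*(-;\Z_p)$ for $p$-completed $K$-theory. For $n\geq1$, let $T_n\subseteq T$ be the subgroup of elements of order dividing $p^n$. Its character group is $\Lambda_n=\Lambda/p^n\Lambda$.

\begin{defn}
Let $Z_n$ be the quotient of $W\times Q\times\Lambda_n$ by the relations
\[ (u,q,\lambda)\sim(uw^{-1},q,w\lambda),\qquad w\in W_{J(q)}\text{ admissible for }\lambda. \]
The group $W$ acts by left multiplication on the first coordinate.
\end{defn}

By Lemma \ref{adm}, this is an equivalence relation compatible with passage to faces, and $Z_n$ is a finite $W$-CW-complex with orbit space $Q[\Lambda_n]$. There are $W$-maps
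\[ y:Z_n\to Y(Q),\quad y[u,q,\lambda]=[u,q],\qquad\omega:Z_n\to\Lambda_n,\quad\omega[u,q,\lambda]=u\lambda. \]
If $q$ has type $J$, the isotropy group of $[1,q,\lambda]$ is the group $\Gamma_{J,\lambda}$ of elements of $W_J$ which fix $\lambda$ and are admissible for it.

\begin{lemma}\label{gamma}
Let $J$ be spherical and $\lambda\in\Lambda_n$.
\begin{enumerate}
\item $\Gamma_{J,\lambda}$ embeds in the $p$-primary torsion subgroup of $\Lambda/\Z\Phi_J$.
\item If $p^c$ is the largest power of $p$ dividing $|W_J|$, then $\Gamma_{J,\lambda}$ acts freely on the set of lifts of $\lambda$ to $\Lambda_{n+c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\nu\in\Lambda$ lift $\lambda$, and send $w\in\Gamma_{J,\lambda}$ to the class of $(w\nu-\nu)/p^n$ in $\Lambda/\Z\Phi_J$. Since $W_J$ acts trivially on this quotient, we get a homomorphism whose image is killed by $p^n$. An element $w$ of the kernel is the linear part of an element of the affine Weyl group $\Z\Phi_J\rtimes W_J$ which fixes $\nu/p^n$. That element is a product of affine reflections fixing $\nu/p^n$ \cite[V, \S3.3]{Bo}, and their linear parts fix $\lambda$. So $w=1$ by Lemma \ref{adm}(3).

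(2) Suppose $w\in\Gamma_{J,\lambda}$ has order $k$ and fixes the class modulo $p^{n+c}$ of a lift $\nu\in\Lambda$. The average $\mu=\frac1k\sum_{j=1}^{k}w^j\nu$ lies in $\nu+p^n\Lambda\otimes\Z_{(p)}$, so it reduces to $\lambda$. As $w$ fixes $\mu$, it is a product of reflections fixing $\mu$, and these fix $\lambda$. Again $w=1$.
\end{proof}

Consider the discrete groups $N_n=T_n\widetilde W$, which map to $G$. Let $F=\widetilde W\cap T$ if $p$ is odd, and $F=1$ if $p=2$. Then $\Pi_n=N_n/F$ is an extension of $W$ by $T_n$, and $\Pi_n\subseteq\Pi_m$ for $n\leq m$. The extension is split for odd $p$. For $p=2$ it has a cocycle with values in $T_1$. We let these groups act on $W$-spaces through $W$, and we use the equivariant $K$-theory of proper actions of discrete groups, which is defined by vector bundles \cite{LO}.

\begin{lemma}\label{borel}
Let $Z$ be a finite $W$-CW-complex whose isotropy groups are finite $p$-groups. Then the natural map
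\[ K^*_{\Pi_m}(Z)\otimes\Z_p\longrightarrow K^*(Z_{hN_m};\Z_p) \]
is an isomorphism.
\end{lemma}

\begin{proof}
The map $Z_{hN_m}\to Z_{h\Pi_m}$ has fibre $BF$, which is acyclic modulo $p$. So we may replace $N_m$ by $\Pi_m$. The isotropy groups $\Gamma$ of $\Pi_m$ are finite $p$-groups. For these, the completion theorem \cite{AS1} gives $K^0(B\Gamma;\Z_p)=R(\Gamma)\otimes\Z_p$ and $K^1(B\Gamma;\Z_p)=0$. The result follows by induction over the cells.
\end{proof}

A $\Pi_n$-vector bundle on $Z_n$ has a natural direct summand, whose fibre at $z$ is the eigenspace of $T_n$ with character $\omega(z)$. Let $h_n^*(Q)$ be the corresponding summand of $K^*_{\Pi_n}(Z_n)\otimes\Z_p$. In other words,
\[ h_n^*(Q)={}^{\sigma_n}K_W^*(Z_n)\otimes\Z_p, \]
where the twisting $\sigma_n$ is obtained by evaluating $\omega$ on the cocycle of $\Pi_n$. It is trivial for odd $p$ and has values $\pm1$ for $p=2$. The map $y:Z_n\to Y(Q)\subseteq X(Q)$ is $N_n$-equivariant. By Lemmas \ref{gamma}(1) and \ref{borel}, it defines a homomorphism
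\[ \phi_n:K^*(X(Q)_{hG};\Z_p)\longrightarrow K^*_{\Pi_n}(Z_n)\otimes\Z_p\longrightarrow h_n^*(Q). \]

We now make the $h_n^*(Q)$ into an inverse system. For $m\geq n$, let $Z_{n,m}$ be the space of pairs $(z,\nu)$ with $z\in Z_n$ and $\nu\in\Lambda_m$ a lift of $\omega(z)$. The projection $b:Z_{n,m}\to Z_n$ is a finite covering. An element which is admissible for a weight is admissible for all its lifts, since fewer reflections fix the lifts. So there is a well-defined $W$-map
\[ a:Z_{n,m}\to Z_m,\qquad a([u,q,\lambda],\nu)=[u,q,u^{-1}\nu], \]
and $ya=yb$. For a $\Pi_m$-vector bundle $V$ on $Z_m$, define a $\Pi_n$-vector bundle on $Z_n$ by
\[ (\psi_{n,m}V)_z=\bigoplus_{\nu}V_{a(z,\nu)}, \]
where $\nu$ runs over the lifts of $\omega(z)$. This gives maps $\psi_{n,m}:h_m^*(Q)\to h_n^*(Q)$, with $\psi_{n,m}\psi_{m,l}=\psi_{n,l}$.

\begin{lemma}
We have $\psi_{n,m}\phi_m=\phi_n$.
\end{lemma}

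\begin{proof}
By Lemma \ref{borel}, a class $x$ on $X(Q)_{hG}$ gives $\Pi_m$-equivariant classes $x'$ on $Z_m$ and $x''$ on $Z_n$. The same lemma for $Z_{n,m}$ and the equality $ya=yb$ give $a^*x'=b^*x''$. So $\psi_{n,m}\phi_m(x)$ is obtained from $x''$ by taking, at each point $z$, the sum of the eigenspaces of $T_m$ whose characters lift $\omega(z)$. This sum is the eigenspace of $T_n$ with character $\omega(z)$, which defines $\phi_n(x)$.
\end{proof}

\begin{thm}\label{completion}
For every Kac-Moody group $G$, every finite mirrored complex $Q$ and every prime $p$, the maps $\phi_n$ induce an isomorphism
\[ \phi:K^*(X(Q)_{hG};\Z_p)\longrightarrow\varprojlim_n\ {}^{\sigma_n}K_W^*(Z_n)\otimes\Z_p. \]
\end{thm}

\begin{proof}
All the constructions apply to pairs, commute with boundary maps, and are natural for maps of mirrored complexes which take each $Q_i$ into the corresponding subcomplex. The groups $h_n^*$ are finitely generated $\Z_p$-modules, so their inverse limit still has long exact sequences. By induction over the simplices, excision and suspension, we may assume that $Q$ is a point of type $J$.

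Then $X(Q)_{hG}\simeq BG_J$, the space $Z_n$ is discrete, and both sides vanish in odd degree. The dimensions of the fibres at the points $[1,q,\lambda]$ define maps
\[ d_n:h_n^0(Q)\longrightarrow\Z_p[\Lambda_n]^{W_J}. \]
They carry $\psi_{n,m}$ to the map induced by $\Lambda_m\to\Lambda_n$, and $d_n\phi_n$ is restriction from $BG_J$ to $BT_n$. Let $d=\varprojlim d_n$. Since $\varprojlim\Z_p[\Lambda_n]=K^0(BT;\Z_p)$, the composite $d\phi$ is the restriction map
\[ K^0(BG_J;\Z_p)\longrightarrow K^0(BT;\Z_p)^{W_J}. \]
This is an isomorphism. Indeed, $R(G_J)=R(T)^{W_J}$ is Noetherian and $R(T)$ is finite over it, so completion at the ideal generated by $p$ and the augmentation ideal commutes with taking invariants. By \cite{AS1}, the completions are the two $K$-groups.

It remains to prove that $d$ is injective. Let $c$ be as in Lemma \ref{gamma}(2), and let $V$ be a bundle on $Z_{n+c}$ on which $T_{n+c}$ acts through $\omega$. The group $\Gamma_{J,\lambda}$ freely permutes the summands of the fibre of $\psi_{n,n+c}V$ at $[1,q,\lambda]$. So, as a representation of the isotropy group in $\Pi_n$, this fibre is induced from a multiple of the character $\lambda$ of $T_n$. Its class therefore depends only on $d_{n+c}(V)$, and it does so linearly. Hence $\psi_{n,n+c}$ kills $\ker d_{n+c}$, and $\ker d=\varprojlim\ker d_n=0$.
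\end{proof}

\begin{proof}[Proof of Theorem \ref{Dd}]
Take $Q=B$. The building is contractible, so $X(B)_{hG}\simeq BG$. The hypothesis makes each $\Lambda/\Z\Phi_J$ torsion free. By Lemma \ref{gamma}(1), the group $W$ acts freely on $Z_n$, and the quotient is $B[\Lambda_n]=(\Sigma\times\Lambda_n)/W$.
\end{proof}

Any Cartan matrix has a realization satisfying this hypothesis. Take $\Lambda$ with basis $e_i,f_i$, $i\in I$, let $h_i$ be the coordinate of $e_i$, and put $\alpha_j=f_j+\sum_ia_{ij}e_i$.

\section{Examples}

\begin{example}
Let $G$ be of untwisted affine type. It is the central extension of the polynomial loop group of a simple, simply connected compact Lie group, extended by loop rotation. The complex $C$ is the product of the alcove with $(0,\infty)$, and $D^\circ$ is the union of the saturated sets of weights of level $k>0$. The weight $\rho$ has level $h^\vee$, the dual Coxeter number. The level $k$ part of Theorem \ref{fht} says that the twisted $K$-theory of the building is concentrated in degree $r-1$, and is free on the modules $L(\mu)$ of level $k-h^\vee$. This is the additive theorem of \cite{FHT1,FHT3} for this group, in its form equivariant for loop rotation.
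\end{example}

\begin{example}
For any $G$, the terms of Theorem \ref{Cc} with $I(\mu)=I$ add up to
\[ R(G)\otimes\widetilde K^{*-1}(\Delta_I). \]
Suppose that $I$ is not spherical but all its proper subsets are. Then $\Delta_I=S^{r-2}$, and $\Delta_J$ is a simplex for $\emptyset\neq J\neq I$. Apart from the terms with $I(\mu)=\emptyset$, we get $R(G)$ in degree $r-1$, as in \cite{K1}. Conversely, if a proper subset is not spherical, a minimal such subset $J$ has a sphere as $\Delta_J$. There are dominant weights with $I(\mu)=J$, so further terms must appear.
\end{example}

\begin{example}
Let $\Delta$ be a finite flag complex with vertex set $I$. For $i\neq j$, set $a_{ij}=0$ if $i$ and $j$ are adjacent, and $a_{ij}=-2$ otherwise. This is a symmetric generalized Cartan matrix with $\Delta_I=\Delta$. Every finite polyhedron has a flag triangulation. So the reduced $K$-theory of any finite polyhedron, shifted by one degree, occurs infinitely often as a summand of the dominant $K$-theory of some building. The group in Theorem \ref{fht} is nevertheless free and concentrated in one degree.
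\end{example}

\begin{example}\label{ranktwo}
Let $r=2$, $a_{12}a_{21}>4$, and let $\Lambda$ have rank two. Then $W$ is infinite dihedral and $\Sigma$ is a line. The elements of infinite order fix no nonzero weight. So $\Sigma/W_\lambda$ is an interval for $\lambda=0$, and a half-line or a line otherwise. By Corollary \ref{orbits}, $K_G^0(\EG)=\Z$, and $K_G^1(\EG)$ is free on the free orbits of $W$ in $\Lambda$. In particular, the augmentation ideal of $K_G^0(\EG)$ is zero.
\end{example}

\begin{example}
For $E_{10}$, a subset is spherical unless it contains the affine subdiagram $I_0$ of type $E_9$. Thus $\Delta_{I_0}=S^7$, and $\Delta_J$ is contractible for every other nonempty $J$. Theorem \ref{Cc} gives one generator in even degree for each $\mu\in D$ with $I(\mu)=I_0$ or $I(\mu)=\emptyset$, compare \cite{K1}. Since $\Delta_I$ is contractible, the summand $R(G)\otimes\widetilde K^{*-1}(\Delta_I)$ vanishes. The highest weight representations are recovered by Theorem \ref{fht}.

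The root lattice $\Lambda$ of $E_{10}$ is unimodular, so Theorem \ref{Dd} applies to it. The group $W$ acts properly on hyperbolic space $\Hy^9$, which is $W$-homotopy equivalent to $\Sigma$ because both are universal proper $W$-spaces. For every odd prime, including the torsion primes $3$, $5$ and $7$ of $W$, we obtain
\[ K^*(BE_{10};\Z_p)\cong\varprojlim_n\bigoplus_{[\lambda]\in\Lambda_n/W}K^*(\Hy^9/W_\lambda)\otimes\Z_p. \]
Here $K^*(\Hy^9/W_\lambda)$ is the ordinary $K$-theory, without supports, of the underlying space of an arithmetic hyperbolic orbifold.
\end{example}

\end{document}
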